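\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}^{\#}}
\newcommand{\diam}{\operatorname{diam}^{\#}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}

\title[Siegel disks of the tangent family]{Bounded type Siegel disks of the tangent family have locally connected boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\theta$ of bounded type, the Siegel disk of $e^{2\pi i\theta}\tan z$ reaches the essential singularity. We prove that its linearizing map is nevertheless continuous on the closed unit disk. The boundary consists of two Jordan curves which meet only at infinity, and both asymptotic values have dense orbits in it. It follows that $e^{4\pi i\theta}\tan^2\sqrt z$ has an unbounded Siegel disk which is a Jordan domain of the sphere but not a quasidisk. The proof rests on a priori bounds at a logarithmic singularity, which take the place of the Herman--\'Swi\c{a}tek theorem.
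\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $\theta$ be an irrational number of bounded type, and $\lambda=e^{2\pi i\theta}$. By Siegel's theorem, a holomorphic map fixing $0$ with multiplier $\lambda$ is conjugate to a rotation near $0$. The largest domain on which this holds is its \textbf{Siegel disk}. Is this domain bounded by a curve? Douady and Sullivan conjectured that Siegel disks of rational maps are Jordan domains, whatever the rotation number. The same question is asked for transcendental maps.

For bounded type, the first answer came from the work of Douady, Ghys, Herman and \'Swi\c{a}tek: the Siegel disk of $\lambda z+z^2$ is a quasidisk \cite{Do,Sw}. Zakeri treated cubic polynomials, Shishikura all polynomials, and Zhang \cite{Zh} all rational maps. Transcendental families were added by Geyer \cite{Ge}, Zakeri \cite{Za}, Ch\'eritat and Epstein \cite{CE}, and lately Yang, Zhang and Zhang \cite{YZZ}. In all these results the disk is compactly contained in the domain of the map. Graczyk and \'Swi\c{a}tek \cite{GS} proved that a bounded type Siegel disk which is compactly contained in the domain of holomorphy has a critical point on its boundary.

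A map of the plane without critical points therefore has an unbounded disk, and much less is known in that case. For an entire function, the boundary of an unbounded Siegel disk is never locally connected (Baker and Dom\'inguez \cite{BD}). This applies to exponential maps \cite{He}. For them, even the accessibility of infinity from a bounded type disk is very recent \cite{Acc}.

For functions with poles, unbounded Fatou components can have locally connected boundaries. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK} proved this for a class of attracting basins. For Siegel disks, the first case to decide is the tangent family $\lambda\tan z$, studied by Keen and Kotus \cite{KK}. Cui and Nie \cite{CN} showed that its Siegel disk at $0$ is unbounded if and only if there is an asymptotic value on the boundary, and they constructed a bounded one. As far as we know, local connectivity of the boundary had not been decided for any of the unbounded ones. Nor do we know of an earlier unbounded Siegel disk with locally connected boundary for a transcendental function with finitely many singular values.

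\subsection{Purpose}

We settle the question for the tangent family, for every rotation number of bounded type. The linearizing map extends continuously to the closed disk, with a logarithmic modulus of continuity (Theorem~\ref{thm_cont}). The extension is injective, except that two opposite points are sent to $\infty$ (Theorem~\ref{thm_top}). Dividing by the symmetry $z\mapsto -z$, we get an unbounded Siegel disk which is a Jordan domain (Corollary~\ref{cor_jordan}).

These disks are not quasidisks, so they cannot come from a quasiconformal model with a round disk. We work instead with the invariant curves inside the Siegel disk, and measure cross-ratios from the outside. One step of the dynamics changes these cross-ratios by a loss and a gain, and the two balance exactly at each scale. We show that a third of any large gain is concentrated near the diagonal. Comparing these two facts bounds the geometry at the asymptotic values, although the degree there is infinite.

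Several ingredients have been used before. Ghys \cite{Gh} obtained circle maps by uniformizing the exterior of an invariant curve. Estimates that are uniform over the invariant curves are Shishikura's strategy, see \cite{Za,Zh}. Lemmas~\ref{lem_light} and~\ref{lem_pull} are variants of \'Swi\c{a}tek's cross-ratio inequality, close to the one derived in \cite{Zh} from the relative Schwarz lemma of Buff and Ch\'eritat. Lemma~\ref{lem_near} uses the classical shortest interval argument. The principle that wide families of curves cannot cross is central for Kahn \cite{Ka} and for Dudko and Lyubich \cite{DL}. In real dynamics, Levin and \'Swi\c{a}tek \cite{LS} showed that the geometry at the critical value stays bounded when the critical order tends to infinity.

Our proofs use only Siegel's theorem, classical function theory \cite{Ah,GM}, and the theorem of \cite{GS} quoted above.

\section{The classical tools}

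\subsection{The map and the rotation}

From now on $f(z)=\lambda\tan z$ and $v=i\lambda$. We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on $\theta$. The symbols $\dist$ and $\diam$ refer to the spherical metric, and $\Dir(U)=\int|\nabla U|^2$ is the Dirichlet energy.

We have
\begin{equation}\label{eq_exp}
 e^{2iz}=\frac{v-f(z)}{v+f(z)}.
\end{equation}
So $f:\bbC\to\sph\setminus\{\pm v\}$ is a universal covering, with deck group $\pi\bbZ$. Let $\Delta$ be the Siegel disk at $0$, and $h:\bbD\to\Delta$ a conformal map with $h(\lambda w)=f(h(w))$. Like $f$, the map $h$ is odd. Since $f$ is a bijection of $\Delta$, the points $\pm v$ are not in $\Delta$, and the translates $\Delta+\pi l$, $l\in\bbZ$, are disjoint. Koebe's theorem then gives
\begin{equation}\label{eq_bloch}
 |h'(w)|\lesssim \frac1{1-|w|},\qquad |h(w)|\lesssim\log\frac1{1-|w|}.
\end{equation}

Let $\bbT=\bbR/\bbZ$. The spherical area of $\Delta$ is finite. By the Cauchy--Schwarz inequality, if $1/2\le r'<r<1$, every arc $J\subset\bbT$ contains a point $t$ with
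\begin{equation}\label{eq_radial}
 \dist\big(h(r'e^{2\pi it}),h(re^{2\pi it})\big)\lesssim\big((1-r')/|J|\big)^{1/2}.
\end{equation}

For $s\in\bbT$, let $|s|$ be the distance to $0$, and $\|s\|$ the distance to $\{0,1/2\}$. We use bounded type through three standard facts.
\begin{itemize}
\item[(R1)] There is $\kappa>0$ with $\|q\theta\|\ge\kappa/q$ for all $q\ge1$.
\item[(R2)] Every arc $J$ contains a point $q\theta$ with $1\le q\lesssim 1/|J|$.
\item[(R3)] The arcs $J+i\theta$, $0\le i\le q$, cover each point $\lesssim 1+q|J|$ times.
\end{itemize}

\subsection{An invariant curve}

Fix $r=1-2^{-n}$, where the real number $n$ is larger than a constant depending on $\theta$. \emph{No constant below depends on $n$.} Put
\[
 D=h(r\bbD),\qquad X=\sph\setminus\overline D,\qquad
 Y=f^{-1}(X)=\bbC\setminus\bigcup_{l\in\bbZ}(\overline D+\pi l)\subset X.
\]
Let $\zeta$ be the conformal map from $X$ to the strip $\{|\operatorname{Im}\zeta|<1\}$ such that $\zeta(\pm v)=\pm d$ for some $d>0$. It is unique, hence odd. The two ends of the strip thus correspond to opposite points of $\partial D$. We parameterize $\partial D$ by $\gamma(t)=h(re^{2\pi i(t+t_r)})$, with $t_r$ chosen so that these points are $\gamma(0)$ and $\gamma(1/2)$. Then
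\[
 f(\gamma(t))=\gamma(t+\theta),\qquad \gamma(t+1/2)=-\gamma(t).
\]

For an arc $J\subset\bbT$, let $\nu_\pm(J)$ be the harmonic measure of $\gamma(J)$ in $X$ seen from $\pm v$, and let $\eta(J)=\max(\nu_+(J),\nu_-(J))$. We call $J$ \textbf{light} if $\eta(J)\le1/2$.

\begin{lemma}\label{lem_eta}
An arc containing neither $0$ nor $1/2$ is light. Every arc satisfies $\eta(J)\lesssim 2^n|J|$.
\end{lemma}
\begin{proof}
Each edge of the strip has harmonic measure $1/2$ from $\pm d$. This gives the first claim. Let $\Phi:X\to\bbD$ be conformal, sending $v$ or $-v$ to $0$. By Schwarz reflection, $\Phi\circ h$ extends to a univalent map on $\{r^2<|w|<1\}$ which omits $0$ and $\infty$. By Koebe's theorem, its derivative is $\lesssim2^n$ on $|w|=r$.
\end{proof}

\subsection{Cross-ratios}

Let $\Omega\subset X$ be a domain bordering on $\gamma$, and $g_\Omega$ its Green function. Using inner normal derivatives, set
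\[
 k_\Omega(s,t)=\tfrac12\,|\gamma'(s)|\,|\gamma'(t)|\;\partial_{n_z}\partial_{n_w}g_\Omega(\gamma(s),\gamma(t)).
\]
Up to a factor, this is the boundary density of the Brownian excursion measure of \cite{LW}. We identify densities on $\bbT^2$ with measures. Then $k_\Omega(A\times B)$ is $\pi$ times the flux through $\gamma(A)$ of the harmonic measure of $\gamma(B)$.

Write $k=k_X$. If $X$ is mapped to a disk or a half plane, $k$ becomes $|dx|\,|dy|/|x-y|^2$. So for disjoint arcs, $k(I\times J)$ is the logarithm of a cross-ratio. If $I',J'$ are the two complementary arcs, then $e^{-k(I\times J)}+e^{-k(I'\times J')}=1$. Hence, for any four arcs $I,I',J,J'$ with disjoint interiors, in this cyclic order,
\begin{equation}\label{eq_cross}
 \min\big(k(I\times J),\,k(I'\times J')\big)\le\log2.
\end{equation}
By the Douglas formula, the harmonic function on $X$ with value $\varphi(t)$ at $\gamma(t)$ has energy
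\begin{equation}\label{eq_douglas}
 \frac1{2\pi}\iint(\varphi(s)-\varphi(t))^2\,k(s,t)\,ds\,dt,
\end{equation}
and no other extension has less. The same holds in $D$, with $\pi^2/\sin^2\pi(s-t)$ in place of $k$.

For $A\subset\bbT$, let $\ell(A)$ be the length of $\zeta(\gamma(A))$. If $I$ lies in one of the two halves $(0,1/2)$, $(1/2,1)$, and $I^*$ is the other half, then the coordinate $e^{\pi\zeta/2}$ shows that
\begin{equation}\label{eq_length}
 \ell(I)=\tfrac2\pi\,k(I\times I^*).
\end{equation}

\subsection{Moduli}

For $0<x<y\le1/4$, let $\md(t;x,y)$ be the modulus of the annulus
\[
 \sph\setminus\Big(\gamma([t-x,t+x])\cup\gamma\big(\bbT\setminus(t-y,t+y)\big)\Big).
\]
Its inverse is the least energy of a function on $\sph$ equal to $1$ on the first arc and to $0$ on the second. It decreases with $x$ and increases with $y$.

\begin{lemma}\label{lem_nest}
Let $1/4\ge y_0>\dots>y_p>0$, with $\md(t;y_i,y_{i-1})\ge c$ for $1\le i\le p$. Then $\diam\gamma([t-y_p,t+y_p])\lesssim2^{-\beta p}$, where $\beta>0$ depends only on $c$ and $\theta$.
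\end{lemma}
\begin{proof}
The function $1/(h-\pi)$ is bounded and not constant. By the two-constants theorem, the image by $\gamma$ of an arc of length $1/2$ has spherical diameter $\gtrsim1$.

Let $\delta_i=\diam\gamma([t-y_i,t+y_i])$ and $z_i=\gamma(t+y_i)$. Two continua separated by an annulus of modulus at least $c$ are at distance at least $c'$ times the smaller of their diameters. So $\dist(z_i,z_j)\ge c''\delta_j$ for $i<j$. The points $z_i,\dots,z_{i+l}$ are thus $c''\delta_{i+l}$-separated, and lie in a set of diameter $\delta_i$. For a large enough constant $l$, this forces $\delta_{i+l}\le\delta_i/2$.
\end{proof}

\section{The loss and the gain}

The domain $Y$ maps to $X$ in two ways, by $f$ and by inclusion. Accordingly we define the \textbf{loss} $E$ and the \textbf{gain} $G$ by
\begin{align*}
 E(s,t)&=k(s,t)-k_Y(s-\theta,t-\theta),\\
 G(s,t)&=k(s-\theta,t-\theta)-k_Y(s-\theta,t-\theta).
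\end{align*}
Thus
\begin{equation}\label{eq_cocycle}
 k(s-\theta,t-\theta)=k(s,t)-E(s,t)+G(s,t).
\end{equation}
All these kernels are symmetric, and invariant under $(s,t)\mapsto(s+1/2,t+1/2)$.

\begin{lemma}\label{lem_EG}
The kernels $E$ and $G$ are continuous and non-negative on $\bbT^2$. Moreover:
\begin{enumerate}
\item[(a)] they have the same marginal $\mu$, that is, $\mu(A)=E(A\times\bbT)=G(A\times\bbT)$;
\item[(b)] they give the same mass to each set $\{u'<|s-t|\le u\}$, where $0\le u'<u$;
\item[(c)] $G$ is positive semi-definite.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to the shift by $\theta$, the kernels are the mixed normal derivatives of
\[
 g_X(f(z),f(w))-g_Y(z,w)\quad\text{and}\quad g_X(z,w)-g_Y(z,w).
\]
Both functions are non-negative by Lindel\"of's principle, and vanish when one variable is on $\gamma$. Since $f$ is injective near $\gamma$, the poles cancel there. The functions are therefore harmonic in each variable near $\gamma$, and extend across it by reflection. This gives the first claim.

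For both functions, the flux through $\gamma$ in the variable $w$ is $2\pi(1-\omega(z))$, where $\omega$ is the harmonic measure of $\gamma$ in $Y$. Taking the normal derivative in $z$ gives (a).

For $u'>0$, the set in (b) has finite $k$-measure and is invariant under the diagonal rotation. So (b) follows from \eqref{eq_cocycle}, and the case $u'=0$ is a limit.

By the Dirichlet principle, the Green energy of a signed measure increases with the domain. So $g_X-g_Y$ is positive semi-definite on $Y$, and (c) follows by letting the points tend to $\gamma$.
\end{proof}

Set
\[
 K_u(s)=\int_{|t-s|>u}k(s,t)\,dt,\qquad E_u(s)=\int_{|t-s|\le u}E(s,t)\,dt,
\]
and define $G_u$ like $E_u$. By \eqref{eq_cocycle} and (a),
\begin{equation}\label{eq_K}
 K_u(s-\theta)=K_u(s)+E_u(s)-G_u(s).
\end{equation}

Away from $0$ and $1/2$, there is little loss at short range.

\begin{lemma}\label{lem_light}
If $J$ is light then $E(J\times J)\lesssim\eta(J)$. Consequently, for all $u>0$ and for some constant $c_0>0$,
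\begin{equation}\label{eq_small}
 \int_{\|s\|\ge2u}E_u\lesssim1,\qquad E\big(\{|s-t|\le c_02^{-n}\}\big)\lesssim1.
\end{equation}
\end{lemma}
\begin{proof}
Identify $X$ with the upper half plane so that $\gamma(J)=(0,\infty)$. The points $\pm v$ become points $v_1,v_2$ of argument at least $\pi(1-\eta(J))\ge\pi/2$. Remove from $X$ the slits $\{|z|=|v_i|,\ \arg z\ge\arg v_i\}$, and call $X'$ what remains. It is simply connected and omits $\pm v$. The branch of $f^{-1}$ sending $\gamma(t)$ to $\gamma(t-\theta)$ for $t\in J$ therefore maps $X'$ univalently into $Y$. Hence $E\le k-k_{X'}$ on $J\times J$.

Now $(k-k_{X'})(J\times J)$ is $\pi$ times the flux through $(0,\infty)$ of the difference between the harmonic measures of $(0,\infty)$ in $X$ and in $X'$. This difference vanishes on $\bbR$ and is at most $\eta(J)$ on the slits. So it is at most $\eta(J)(\omega_1+\omega_2)$, where $\omega_i$ is the harmonic measure of the quarter circle $\{|z|=|v_i|,\ \arg z\ge\pi/2\}$ in its complement in the half plane. The flux of $\omega_i$ through $(0,\infty)$ is finite, and by scaling it is an absolute constant. This proves the first claim.

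Let $J_x=(x-3u/2,x+3u/2)$. A pair with $\|s\|\ge2u$ and $|t-s|\le u$ belongs to $J_x\times J_x$ whenever $|x-s|<u/2$, and these $J_x$ are light. So the first quantity in \eqref{eq_small} is $\lesssim u^{-1}\int\eta(J_x)\,dx\lesssim1$. If $u=c_02^{-n}$ with $c_0$ small, all $J_x$ are light by Lemma~\ref{lem_eta}, and the same computation bounds the second quantity.
\end{proof}

In contrast, a large gain always has a definite part at short range.

\begin{lemma}\label{lem_diag}
If $A$ is the union of arcs $J_1,\dots,J_p$ with disjoint interiors, then
\[
 \sum_{a=1}^p G(J_a\times J_a)\ge\tfrac13\,G(A\times A)-p^2.
\]
\end{lemma}
\begin{proof}
Join two different indices $a,b$ by an edge when $G(J_a\times J_b)>\log2$. Since $G(s,t)\le k(s-\theta,t-\theta)$, no two edges cross, by \eqref{eq_cross}. The graph is thus outerplanar, and has a proper coloring with three colors. Let $A_1,A_2,A_3$ be the unions of the arcs of each color. Since $G$ is positive semi-definite,
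\[
 G(A\times A)\le3\sum_{i=1}^3G(A_i\times A_i)\le3\sum_aG(J_a\times J_a)+3p^2\log2.\qedhere
\]
\end{proof}

\section{Controlling the geometry by the loss}

For integers $j\ge1$, put
\[
 P_j=\{2^{-j-1}<|s-t|\le2^{-j}\},\qquad e_j=E(P_j),\qquad a_j=1+\sum_{i\ge1}2^{-|i-j|}e_i.
\]
Note that $a_{j\pm1}\le2a_j$. In this section we estimate the geometry in terms of the $a_j$. In the next one we bound the $a_j$.

\subsection{Arcs}

\begin{lemma}\label{lem_box}
For every arc $I$ of length $2^{-j}$, we have $k\big(P_j\cap(I\times\bbT)\big)\lesssim1+e_j$.
\end{lemma}
\begin{proof}
Cover this set by a bounded number of sets $B=P_j\cap\big(J\times(J+\delta)\big)$, where $|J|=2^{-j}/100$ and $2^{-j-1}\le|\delta|\le2^{-j}$. By (R2) there is $q\lesssim2^j$ such that $-q\theta$ is within $|J|$ of $\delta/2$. Then $J$ and $J+\delta$ separate $J-q\theta$ from $J+\delta-q\theta$.

Write $B_i=B-(i\theta,i\theta)$. By \eqref{eq_cross}, one of $k(B)$ and $k(B_q)$ is at most $\log2$. By \eqref{eq_cocycle},
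\[
 k(B)\le k(B_q)+\sum_{0\le i<q}E(B_i).
\]
The $B_i$ lie in $P_j$ and have bounded overlap by (R3). So the sum is $\lesssim e_j$.
\end{proof}

\begin{lemma}\label{lem_near}
Let $u=2^{-j}$ and $Z_j=\{u/2\le\|s\|\le u\}$. Then
\[
 \int_{\|s\|\le8u}K_{u/4}\lesssim a_j,\qquad \mu(Z_j)\lesssim a_j,\qquad \ell(Z_j)\lesssim a_j.
\]
\end{lemma}
\begin{proof}
The second estimate follows from the first one, from $E\le k$ and from \eqref{eq_small}. The third follows from the first one and \eqref{eq_length}.

For bounded $j$, the first estimate follows from Lemma~\ref{lem_box}. That lemma also lets us change $u/4$ by a bounded factor. By symmetry, and since $a_{j\pm1}\le2a_j$, it is therefore enough to prove $\int_{|s|\le u}K_u\lesssim a_j$ for large $j$.

Let $M_i=[-u,u]+i\theta$ for $0\le i\le\kappa/(4u)$. By (R1) these arcs are disjoint, and $M_i\subset\{\|s\|\ge2u\}$ for $i\ge1$. So \eqref{eq_K} and \eqref{eq_small} give, for each $i$,
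\[
 \int_{M_0}K_u\le\int_{M_i}K_u+C.
\]
Choose $i$ for which $\nu_+(M_i)$ is least. Let $J$ be the arc formed by $M_i$, its two neighbors in the family, and the two gaps between them. By (R2), $|J|\lesssim u$.

Map $X$ to $\bbD$, sending $v$ to $0$. The chord of $M_i$ is then no longer than the chords of the two components of $J\setminus M_i$. The cross-ratio formula and the triangle inequality give $k\big(M_i\times(\bbT\setminus J)\big)\le\log4$. The remaining pairs, with $s\in M_i$ and $u<|s-t|\le|J|$, have mass $\lesssim a_j$ by Lemma~\ref{lem_box}.
\end{proof}

\subsection{Test functions}

For a Lipschitz function $\varphi:\bbT\to[0,1]$, let $\widehat\varphi$ be the function on $\sph$ which equals $\varphi(t)$ at $\gamma(t)$ and is harmonic off $\gamma$. We call $\varphi$ a \textbf{bump of level $j$} if it is $2^{j+3}$-Lipschitz and vanishes for $\|s\|\ge2^{3-j}$.

\begin{lemma}\label{lem_bump}
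A bump of level $j$ satisfies $\Dir(\widehat\varphi)\lesssim a_j$.
\end{lemma}
\begin{proof}
Apply \eqref{eq_douglas}. The energy in $D$ is $\lesssim1$. In $X$, the pairs with $|s-t|>2^{-j}$ contribute $\lesssim a_j$ by Lemma~\ref{lem_near}. For $i\ge j$, the pairs in $P_i$ contribute $\lesssim4^{j-i}\,2^{i-j}(1+e_i)$ by Lemma~\ref{lem_box}. It remains to sum over $i$.
\end{proof}

The function $\widehat\varphi\circ f$ has infinite energy, so we damp it over $N$ sheets of the covering.

\begin{lemma}\label{lem_lift}
Let $\varphi:\bbT\to[0,1]$ be Lipschitz and let $N\ge1$. There is a continuous function $V$ with compact support in $\bbC$ such that $V(\gamma(t-\theta))=\varphi(t)$ and
\[
 \Dir(V)\lesssim N\big(1+\Dir(\widehat\varphi)\big)+\frac1N\min\big(\ell(\operatorname{supp}\varphi),\,d\big).
\]
\end{lemma}
\begin{proof}
We use the coordinate $\zeta$ on $X$. Choose $\rho:\sph\to[0,1]$ with $\Dir(\rho)\lesssim1$, equal to $0$ on the two disks $|\zeta\mp d|\le1/4$, and to $1$ outside the two disks $|\zeta\mp d|<1/2$. Let $U=\rho\widehat\varphi$. Then $\Dir(U)\lesssim1+\Dir(\widehat\varphi)$.

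Define $\Theta=0$ on $\overline D$, and on $X$, with the principal argument,
\[
 \Theta=\frac1{2\pi}\,\min(1,\,2-2|\operatorname{Im}\zeta|)\,\operatorname{Arg}\frac{\zeta-d}{\zeta+d}.
\]
Modulo $1$, this is a continuous map $\sph\setminus\{\pm v\}\to\bbT$ of degree one around $v$. So $\Theta\circ f$ lifts to $\sigma:\bbC\to\bbR$, with $\sigma=0$ on $\overline D$, and $\sigma$ sends each fiber of $f$ bijectively to a coset of $\bbZ$. Set
\[
 V=\max(0,\,1-|\sigma|/N)\cdot U\circ f.
\]
It has the required values on $\gamma$. Its support is compact, because $U$ vanishes near $\pm v$. At most $2N+1$ points of each fiber satisfy $|\sigma|\le N$, so
\[
 \Dir(V)\lesssim N\,\Dir(U)+\frac1N\int_XU^2|\nabla\Theta|^2.
\]

On the support of $\rho$ we have $|\nabla\Theta|\lesssim1$. For $|\operatorname{Re}\zeta|\ge d+1$ we have $|\nabla\Theta|\lesssim1/(|\operatorname{Re}\zeta|-d)$. So the last integral is $\lesssim1+d$. It is also bounded by a constant times the integral of $\widehat\varphi^{\,2}$ over the strip. By the Poincar\'e inequality on vertical segments, this is $\lesssim\Dir(\widehat\varphi)+\ell(\operatorname{supp}\varphi)$.
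\end{proof}

\section{The a priori bounds}

The next inequality is the main step. It says that a range of scales is controlled by its two ends.

\begin{prop}\label{prop_window}
There is a constant $C_1$ such that, for $4\le m<m'$,
\[
 \sum_{j=m}^{m'}a_j\le C_1\big(a_m+a_{m'}+4^{m'-m}\big).
\]
\end{prop}
\begin{proof}
We may assume $m'\ge m+3$. Call $S$ the left-hand side. Put $u=2^{-m}$, $u'=2^{-m'}$ and $P=\{u'<|s-t|\le u\}$. By Lemma~\ref{lem_EG}(b),
\[
 W:=\sum_{m\le j<m'}e_j=E(P)=G(P).
\]
Let
\[
 Z=\{\|s\|\le2u\},\qquad Z'=\{\|s\|<u'/2\},\qquad A=Z\setminus Z'.
\]
Let $N\ge1$, to be chosen later, and $R=N(a_m+a_{m'})+S/N$. We will use twice the following remark: if $(s,t)\in P$ and $s\in Z'$, then $t\in A$.

\smallskip\noindent\emph{Step 1: pairs leaving $A$.} We claim that
\begin{equation}\label{eq_leave}
 G\big(\{(s,t):\ s\in A,\text{ and } t\notin A\text{ or }|s-t|>u\}\big)\lesssim R.
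\end{equation}
Let $A_0=\{u'\le|s|\le u/4\}$ and $A_1=\{u'/2<|s|<u/2\}$. Take $\varphi$ equal to $1$ on $A_0$, to $0$ off $A_1$, and affine in between. It is the difference of two bumps, of levels $m$ and $m'$. So $\Dir(\widehat\varphi)\lesssim a_m+a_{m'}$. Also $\ell(A_1)\lesssim S$, by Lemma~\ref{lem_near}. With $V$ given by Lemma~\ref{lem_lift}, formula \eqref{eq_douglas} yields
\[
 G\big(A_0\times(\bbT\setminus A_1)\big)\le k\big((A_0-\theta)\times((\bbT\setminus A_1)-\theta)\big)\le\pi\Dir(V)\lesssim R.
\]
This accounts for the pairs of \eqref{eq_leave} with $s\in A_0$, and by symmetry for those with $s\in A_0+1/2$. The rest of $A$ has $\mu$-measure $\lesssim a_m+a_{m'}$, by Lemma~\ref{lem_near}.

\smallskip\noindent\emph{Step 2: pairs outside $A$.} Let $(s,t)\in P$, with neither point in $A$. By the remark, both points are outside $Z$. Rotate the pair by $\theta$ until one of them first enters $Z$. By the remark again, at that moment one of them is in $A$. So $s$ or $t$ belongs to the set $B$ of points outside $Z$ whose forward orbit first enters $Z$ at a point of $A$. These pairs therefore have $G$-mass at most $2\int_BG_u$.

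The set $B$ is the disjoint union of orbit segments $s-\theta,\dots,s-q\theta$, with $s\in A$ and $q=q(s)\ge0$. Sum \eqref{eq_K} along each segment and integrate over $s\in A$. Since $K_u\ge0$, we get
\[
 \int_BG_u\le\int_AK_u(s-\theta)\,ds+\int_{\bbT\setminus Z}E_u.
\]
The last term is $\lesssim1$ by \eqref{eq_small}. By \eqref{eq_cocycle}, the other one is at most
\[
 \int_AK_u+G\big(\{s\in A,\ |s-t|>u\}\big).
\]
This is $\lesssim R$, by Lemma~\ref{lem_near} and \eqref{eq_leave}.

\smallskip\noindent\emph{Step 3: pairs inside $A$.} Cut $A$ into $p\lesssim2^{m'-m}$ arcs $J_a$ of length at most $u'$. The squares $J_a\times J_a$ do not meet $P$. So Lemma~\ref{lem_diag} gives
\[
 G\big(P\cap(A\times A)\big)\le\tfrac23\,G(A\times A)+p^2\le\tfrac23\,\mu(A)+p^2.
\]
We now compute $\mu(A)$ with the kernel $E$, distinguishing the pairs in $P$, the longer ones and the shorter ones:
\[
 \mu(A)\le W+\int_AK_u+\mu\big(\{u'/2\le\|s\|\le2u'\}\big)+\int_{\|s\|\ge2u'}E_{u'}.
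\]
By Lemma~\ref{lem_near} and \eqref{eq_small}, this is at most $W+C(a_m+a_{m'})$.

\smallskip
The three steps give $W=G(P)\le\frac23W+p^2+CR$. Hence $W\lesssim4^{m'-m}+R$. By the definition of the $a_j$,
\[
 S\le(m'-m+1)+3W+2(a_m+a_{m'}).
\]
So $S\lesssim4^{m'-m}+N(a_m+a_{m'})+S/N$, with a constant independent of $N$. Since $S$ is finite, a large constant $N$ lets us absorb the last term.
\end{proof}

\begin{theo}[A priori bounds]\label{thm_bounds}
There is a constant $L$ such that $a_j\lesssim1+2^{-j/L}n$ for all $j$. In particular $a_j\lesssim1$ for $j\ge\sqrt n/2$. Moreover $d\lesssim n$.
\end{theo}
\begin{proof}
Take an integer $L\ge4C_1^2$, and let $j\ge L+4$. For $1\le l\le L$, Proposition~\ref{prop_window} gives $a_j\le C_1(a_{j-l}+a_{j+l}+16^L)$. Average over $l$, and apply the proposition again, from $j-L$ to $j+L$. The result is
\[
 a_j\le\tfrac14(a_{j-L}+a_{j+L})+C.
\]
Let $e=E(\bbT^2)=G(\bbT^2)$, which is finite. All $a_j$ are at most $1+e$. By induction on $l$, we have $a_j\le2C+2^{-l}(1+e)$ for all $j\ge4+lL$. Thus $a_j\lesssim1+2^{-j/L}e$.

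To bound $e$, cut $\bbT$ into $2^j$ equal arcs. By Lemma~\ref{lem_diag} and Lemma~\ref{lem_EG}(b),
\[
 \tfrac13e-4^j\le G\big(\{|s-t|\le2^{-j}\}\big)=\sum_{i\ge j}e_i\lesssim n+2^{-j/L}e.
\]
For the last inequality we used \eqref{eq_small} when $2^{-i}\le c_02^{-n}$, and $e_i\le a_i$ otherwise. Taking for $j$ a large constant gives $e\lesssim n$.

Finally, consider the four half lines in the boundary of the strip on which $|\operatorname{Re}\zeta|\ge d$. Each has harmonic measure $1/4$ from $d$ or from $-d$. By Lemma~\ref{lem_eta}, the corresponding arcs of $\bbT$ have length $\gtrsim2^{-n}$. So the rest of the boundary, which has length $4d$, is covered by the sets $Z_j$ with $j\le n+C$. By Lemma~\ref{lem_near}, $4d\lesssim\sum_{j\le n+C}a_j\lesssim n$.
\end{proof}

\section{From the bounds to the continuity}

We now have annuli of definite modulus near $\gamma(0)$ and $\gamma(1/2)$. We will carry them to the other points of the curve. Those which surround an asymptotic value cannot be pulled back, and we replace them by round annuli around $\infty$. This is possible because $\infty$ is a regular value of $f$.

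\subsection{Pulling back annuli}

\begin{lemma}\label{lem_pull}
Suppose that $J=(t-y,t+y)$ is light and $x<y$. Then
\[
 \md(t-\theta;x,y)\ge(1-\eta(J))\,\md(t;x,y),
\]
and $\gamma([t-x,t+x]-\theta)$ has Euclidean diameter $\lesssim1+1/\md(t;x,y)$.

If $q\lesssim1/y$ and the arcs $J-i\theta$, $0\le i<q$, are all light, then $\md(t-q\theta;x,y)\gtrsim\md(t;x,y)$.
\end{lemma}
\begin{proof}
Let $M=[t-x,t+x]$. Let $U$ be equal to $1$ on $\gamma(M)$, to $0$ on $\gamma(\bbT\setminus J)$, and harmonic elsewhere. By the maximum principle in $X$, we have $U(\pm v)\le\eta(J)$. So the Jordan domain $O=\{U>\eta(J)\}$ omits $\pm v$. Let $\psi$ be the branch of $f^{-1}$ on $O$ which sends $\gamma(M)$ to $\gamma(M-\theta)$. Its image avoids $\gamma(\bbT\setminus(J-\theta))$. The annulus $O\setminus\gamma(M)$ has modulus $(1-\eta(J))\md(t;x,y)$, and the first claim follows.

By Gr\"otzsch's theorem, $\gamma(M)$ has hyperbolic diameter $\lesssim1+1/\md(t;x,y)$ in $O$. Since $f$ is injective on $\psi(O)$, this domain contains no disk of radius larger than $\pi/2$. Its hyperbolic density is thus bounded below, which gives the second claim.

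For the last one, $\sum_i\eta(J-i\theta)\lesssim1$ by (R3), and each term is at most $1/2$. So the product of the factors $1-\eta(J-i\theta)$ is bounded below.
\end{proof}

\subsection{The two ends}

\begin{lemma}\label{lem_upper}
There is a constant $C_2\ge2$ such that $|\gamma(t-\theta)|\le C_2m$, for every integer $m\ge\sqrt n$ and every $t$ with $\|t\|\ge2^{-m-1}$.
\end{lemma}
\begin{proof}
Let $x=2^{-m-2}$, and let $q\ge1$ be the first time with $\|t+q\theta\|<2x$. By (R2), $q\lesssim1/x$. Take a bump $\varphi$ of level $m+2$ which equals $1$ within distance $x$ of $t+q\theta$, and $0$ beyond distance $2x$. By Lemma~\ref{lem_bump} and Theorem~\ref{thm_bounds}, $\Dir(\widehat\varphi)\lesssim1$ and $d\lesssim n$. Lemma~\ref{lem_lift} with $N=\sqrt n$ then gives
\[
 \md(t+(q-1)\theta;x,2x)\gtrsim n^{-1/2}.
\]
The arcs $(t-2x,t+2x)+i\theta$ are light for $0\le i<q$. By Lemma~\ref{lem_pull}, $\md(t;x,2x)\gtrsim n^{-1/2}$, and the arc $\gamma([t-x,t+x]-\theta)$ has Euclidean diameter $\lesssim\sqrt n\le m$.

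It remains to find one point of modulus $\lesssim m$ on this arc. If $n\le2m$, any point will do, by \eqref{eq_bloch}. Otherwise apply \eqref{eq_radial} with $r'=1-4^{-m}$. Some point of the arc is at spherical distance $\lesssim2^{-m/2}$ from $h(r'\overline\bbD)$. By \eqref{eq_bloch}, this set is at spherical distance $\gtrsim1/m$ from $\infty$. Since $m$ is large, so is our point.
\end{proof}

\begin{lemma}\label{lem_lower}
There is a constant $c_1>0$ with the following property. If $j\ge\sqrt n$ and the arc $M=[-2^{-j},2^{-j}]$ is not light, then $|z|\ge c_1j$ on $\gamma(M-\theta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_bump} and Theorem~\ref{thm_bounds}, $\md(0;2^{-i},2^{1-i})\gtrsim1$ for $j/2\le i\le j$. By Lemma~\ref{lem_nest}, $\diam\gamma(M)\lesssim2^{-\beta j/2}$. One of the points $\pm v$ sees $\gamma(M)$ with harmonic measure more than $1/2$, and the curve $\gamma$ has spherical diameter $\gtrsim1$. By Beurling's projection theorem, that point is at distance $\lesssim\diam\gamma(M)$ from $\gamma(M)$. We conclude with \eqref{eq_exp}, since $j$ is large.
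\end{proof}

\subsection{Short arcs are small}

\begin{lemma}\label{lem_block}
There is a constant integer $\Lambda\ge4$ with the following property. Let $m\ge\sqrt n$ be an integer, $u=2^{-m}$, $u'=2^{-\Lambda m}$, and $t\in\bbT$. Then either $\md(t;u',u)\gtrsim1$, or $|z|\ge m$ on $\gamma([t-u',t+u'])$.
\end{lemma}
\begin{proof}
Choose $\Lambda$ so that $c_1(\Lambda-2)\ge2C_2$. Let $q\ge1$ be the first time such that $s=t+q\theta$ satisfies $\|s\|<u$. Then $q\lesssim1/u$, and the arcs $(s-u,s+u)-i\theta$ are light for $0<i<q$. By symmetry, we may assume $|s|<u$. Let $M=[-4u',4u']$.

\smallskip\noindent\emph{First case: $|s|\ge2u'$, or $M$ is light.} Let $x=\max(|s|/2,u')$. The arc $(s-2x,s+2x)$ is light, since it avoids $0$ and $1/2$ or lies in the light arc $M$. By Lemma~\ref{lem_bump} and Theorem~\ref{thm_bounds}, $\md(s;x,2x)\gtrsim1$. By Lemma~\ref{lem_pull},
\[
 \md(t;u',u)\ge\md(t;x,2x)\gtrsim1.
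\]

\smallskip\noindent\emph{Second case: $|s|<2u'$ and $M$ is not light.} Let $J=(-u/2,u/2)$. Note that
\begin{equation}\label{eq_incl}
 [s-u',s+u']\subset M\subset J\subset(s-u,s+u).
\end{equation}
By Lemma~\ref{lem_lower}, we have $|z|\ge2C_2m$ on $\gamma(M-\theta)$, and $|z|>2$ on $\gamma(J-\theta)$. If $q=1$, this gives the second alternative. Assume $q\ge2$.

Each component of $\{|f|>2\}$ lies within distance $1$ of a pole. So $\gamma(J-2\theta)$ lies within distance $1$ of one pole $p$, and $\gamma(J+1/2-2\theta)$ lies within distance $1$ of $-p$. Recall that $|p|\ge\pi/2$.

Let $\psi$ be the branch of $f^{-1}$ on $O=\{C_2m<|z|\le\infty\}$ with $\psi(\infty)=p$. Suppose $\gamma(\tau-2\theta)\in\psi(O)$. Then $\|\tau\|<u/2$ by Lemma~\ref{lem_upper}, and $\tau\notin J+1/2$ by the previous paragraph. So $\tau\in J$. The image by $\psi$ of $\{C_2m<|z|<2C_2m\}$ thus separates $\gamma(M-2\theta)$ from $\gamma(\bbT\setminus(J-2\theta))$. In other words,
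\[
 \md(-2\theta;4u',u/2)\ge\frac{\log2}{2\pi}.
\]
The arcs $J-i\theta$ are light for $2\le i<q$. So $\md(-q\theta;4u',u/2)\gtrsim1$ by Lemma~\ref{lem_pull}. By \eqref{eq_incl}, $\md(t;u',u)$ is at least as large.
\end{proof}

\begin{prop}\label{prop_arcs}
There is a constant $\alpha>0$ such that $\diam\gamma(J)\lesssim n^{-\alpha}$ for every arc $J$ of length at most $2^{-n/4}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem_block} at the center of $J$, with $m=\Lambda^i\lceil\sqrt n\,\rceil$, for every $i\ge0$ such that $\Lambda m\le n/4$. There are $\gtrsim\log n$ such values. If the second alternative occurs once, then $\diam\gamma(J)\lesssim n^{-1/2}$. Otherwise Lemma~\ref{lem_nest} applies, with $p\gtrsim\log n$.
\end{proof}

We now let $r$ vary.

\begin{theo}\label{thm_cont}
Let $\theta$ be of bounded type. The linearizing map $h$ of the Siegel disk of $e^{2\pi i\theta}\tan z$ extends continuously to $\overline\bbD\to\sph$. There is $\alpha>0$ such that
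\[
 \dist(h(w),h(w'))\lesssim\Big(\log\frac{3}{|w-w'|}\Big)^{-\alpha}.
\]
In particular, the boundary of $\Delta$ is locally connected.
\end{theo}
\begin{proof}
Let $r'=1-2^{-n'}$ and $r=1-2^{-n}$, with $n'$ large and $n'<n\le2n'$. Given $t$, take an arc of length $2^{-n'/2}$ containing $t$. Proposition~\ref{prop_arcs} applies to it on both circles. By \eqref{eq_radial}, its two images are at distance $\lesssim2^{-n'/4}$. Hence
\[
 \dist\big(h(r'e^{2\pi it}),h(re^{2\pi it})\big)\lesssim(n')^{-\alpha}.
\]
Summing over $n',2n',4n',\dots$, we get the same bound for all $r\in(r',1)$. So $h(re^{2\pi it})$ converges uniformly as $r\to1$.

Let $\delta=|w-w'|$ be small, and $r'=1-\sqrt\delta$. If both points have modulus at least $r'$, project them radially to the circle of radius $r'$, and use the bound above and Proposition~\ref{prop_arcs}. Otherwise $|h(w)-h(w')|\lesssim\sqrt\delta$ by \eqref{eq_bloch}.
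\end{proof}

\section{The boundary}

\subsection{The tangent map}

Write $H(t)=h(e^{2\pi it})$. By continuity, $f(H(t))=H(t+\theta)$ whenever $H(t)\ne\infty$.

\begin{theo}\label{thm_top}
There is $t_0$ such that
\[
 H(t_0)=v,\qquad H(t_0+1/2)=-v,\qquad H(t_0-\theta)=H(t_0+1/2-\theta)=\infty.
\]
No other pair of distinct angles has the same image. Thus the boundary of $\Delta$ in $\sph$ is the union of two Jordan curves meeting only at $\infty$, and the closure of $\Delta$ in $\bbC$ is homeomorphic to $\bbR\times[0,1]$.
\end{theo}
\begin{proof}
If $\Delta$ were bounded, its closure would contain no pole, since $f(\Delta)=\Delta$. As $f$ has no critical point, this would contradict \cite{GS}. So $H$ takes the value $\infty$.

If $H(t)=\infty$, then $H(t+\theta)$ is the limit of $f$ along a curve tending to $\infty$, so it equals $\pm v$. The converse holds because $\pm v$ are omitted. The set $A=H^{-1}(\{\pm v\})$ is therefore closed and non-empty, and $H^{-1}(\infty)=A-\theta$.

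The point $v$ is not a prepole. Indeed, if $f^q(v)=\infty$, then also $f^q(-v)=\infty$, and so $A+(q+1)\theta\subset A$. This gives $A=\bbT$, which is absurd since $H$ takes the value $\infty$.

Now suppose $H(s)=H(s+\delta)$ with $\delta\ne0$. If this point is neither $\infty$ nor a prepole, we can iterate forever, and by density $H(t)=H(t+\delta)$ for all $t$. The bounded function $1/(h-\pi)$ is then invariant under the rotation by $\delta$, although it is injective. So the orbit of $H(s)$ reaches $\infty$.

In particular $H^{-1}(v)$ is a single angle $t_0$. Hence $A=\{t_0,t_0+1/2\}$, and the displayed equalities hold. It also follows that $\delta=1/2$ in the previous paragraph. Then $H(s)=-H(s)$, and since $0\in\Delta$, we get $H(s)=\infty$.
\end{proof}

\begin{cor}
The orbits of the two asymptotic values stay in $\partial\Delta\cap\bbC$. They are recurrent, dense in $\partial\Delta$, and equidistributed for the harmonic measure seen from $0$. The prepoles $H(t_0-q\theta)$, $q\ge2$, are dense in $\partial\Delta$ too.
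\end{cor}
\begin{proof}
These are the images by $H$ of orbits of an irrational rotation. The forward orbits of $t_0$ and $t_0+1/2$ avoid $H^{-1}(\infty)$.
\end{proof}

Since $H$ takes the value $\infty$, \eqref{eq_bloch} shows that $\alpha\le1$ in Theorem~\ref{thm_cont}. So the modulus of continuity given there can be improved only in the value of its exponent.

\subsection{An unbounded Jordan domain}

\begin{cor}\label{cor_jordan}
For $\theta$ of bounded type, the Siegel disk at $0$ of the meromorphic function $F(z)=e^{4\pi i\theta}\tan^2\sqrt z$ is a Jordan domain of $\sph$ whose boundary passes through $\infty$. It is not a quasidisk.
\end{cor}
\begin{proof}
We have $F(z^2)=f(z)^2$. Since $h$ is odd, $w\mapsto h(\sqrt w)^2$ is well defined. It conjugates the rotation by $2\theta$ to $F$. By Theorems~\ref{thm_cont} and~\ref{thm_top}, it is continuous and injective on $\overline\bbD$. Prepoles of $F$ are dense in the image of the unit circle, so the image of $\bbD$ is the whole Siegel disk. A conformal map onto a quasidisk is H\"older continuous for the spherical metric. By \eqref{eq_bloch}, this one is not.
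\end{proof}

\section{Conclusion}

The symmetry of the tangent places the two singular angles at distance exactly $1/2$. Thanks to (R1), the orbit of one cannot approach the other too early, and Lemma~\ref{lem_near} depends on this. For a general meromorphic function with two asymptotic values, the distance between these angles is not known in advance, and our argument does not apply as it stands. It does not cover rotation numbers of unbounded type either, for which the constants of Lemma~\ref{lem_box} grow with the entries of the continued fraction.

\end{document}
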